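\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,tikz-cd,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\cBV}{\mathrm{cBV}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ac}{{\text{\rm !`}}}
\newcommand{\q}{\mathrm{q}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\defeq}{\coloneqq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

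\title{Homotopy Coexact BV-Algebras by a Change of Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coexact Batalin--Vilkovisky algebras describe colour-kinematics duality for cubic gauge theories.
To accommodate higher interactions, Medina-Mardones and Vallette proved that the operad governing them is Koszul and identified the algebras over its Koszul resolution.
We give a short proof of their theorem.
An Euler homotopy and one rewriting rule determine the Koszul dual cooperad.
A single substitution then exhibits the resolution as the coproduct of the $\rC_\infty$-operad with the free operad on an acyclic complex, from which its homotopical properties and its algebras are read off.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The algebras studied here come from gauge theory.
Bern, Carrasco and Johansson observed that the kinematic numerators of Yang--Mills amplitudes can be arranged to satisfy the same Jacobi identities as the colour factors \cite{BCJ08}.
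Reiterer traced this \emph{colour--kinematics duality} to a structure of Batalin--Vilkovisky type on what remains of the theory once colour is stripped off \cite{Rei19}.
Its strict prototype is the de Rham algebra of a pseudo-Riemannian manifold, where the codifferential has order two and squares to zero, but does not commute with the differential.
Such structures are known as $\BV^\square$-algebras, or as \emph{coexact $\BV$-algebras}, and their operad is denoted $\cBV$.

Interactions of higher valence call for a homotopy version of this notion.
Versions in which the $\BV_\infty$-relations fail in a prescribed way are developed in \cite{Rei19, BCHK26}.
Medina-Mardones and Vallette \cite{MV25} obtained a more general one as a cofibrant resolution $\cBV_\infty \defeq \Omega\,\cBV^\ac$.
Their main result consists of the following statements.
\begin{enumerate}[label=(\Alph*)]
\item The operad $\cBV$ is Koszul, and $\cBV_\infty$ is a cofibrant resolution of it fitting in the commutative diagram
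\begin{equation}\label{eq:main}
\begin{tikzcd}[column sep=large]
\Com_\infty \arrow[d, two heads, "\sim"] \arrow[r, tail, "\sim"] &
\cBV_\infty \arrow[d, two heads, "\sim"] \arrow[r, two heads] &
\BV_\infty \arrow[d, two heads, "\sim"] \\
\Com \arrow[r, "\sim"] & \cBV \arrow[r, two heads] & \BV
\end{tikzcd}
\end{equation}
with cofibrations, fibrations and weak equivalences marked $\rightarrowtail$, $\twoheadrightarrow$ and $\sim$.
\item A $\cBV_\infty$-algebra is a $\rC_\infty$-algebra together with an arbitrary choice of the remaining operations of a $\BV_\infty$-algebra.
\item It descends to a $\BV_\infty$-algebra exactly when its obstruction maps vanish.
\end{enumerate}

The proof in \cite{MV25}, the only one we know of, has several stages.
It checks the quadratic-linear conditions in eight cases, computes the eleven families of relations of the Koszul dual operad, and compares two spectral sequences.
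It then uses a filtration to obtain the cofibration, and a Maurer--Cartan computation to obtain (B).

The purpose of this paper is to replace these stages by one isomorphism of dg operads,
\begin{equation}\label{eq:free}
\cBV_\infty \cong \Com_\infty \vee \cT(X \oplus dX),
\end{equation}
where $X$ is the space of generators of $\BV_\infty$ that do not come from $\Com_\infty$.
The proof has three steps.
First, the relations of $\cBV$ are those of $\BV$ together with their differentials, so an Euler homotopy acts on the whole presentation.
Second, one rewriting rule shows that the new generators $\rc$ and $\square$ occur at most once in each tree of $\cBV^\ac$; the Euler homotopy then determines this cooperad.
Third, a substitution of generators gives \eqref{eq:free}.

Several of the ideas have earlier sources.
The Euler homotopy on the operad $\cBV$ appears in \cite[\S 3.3]{MV25}, where it is adapted from \cite{DCV13}.
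It is a form of the Poincar\'e lemma for noncommutative differential forms, for which see \cite{HL09}.
The statement of Proposition~\ref{prop:cooperad} is also from \cite{MV25}.
Our substitution imitates the classical proof that the Weil algebra \cite{Car51} is acyclic, in which the curvature is traded for the differential of the connection.
What we add is Lemma~\ref{lem:white}, its combination with the Euler homotopy on the cooperad, and the deduction of the theorem from \eqref{eq:free}.
No result of \cite{MV25} is assumed.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:algebras} states (B) and (C) precisely, at the level of algebras.
Section~\ref{sec:operads} establishes \eqref{eq:free} and deduces (A), (B) and (C).
Our argument bypasses the general resolution criterion of \cite[\S 3.4]{MV25}; for completeness, Appendix~\ref{app} proves it as well.

\medskip\noindent\textbf{Outlook.}
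By \eqref{eq:free}, constructing a morphism out of $\cBV_\infty$ reduces to constructing one out of $\Com_\infty$ and making a linear choice.
This applies to the operadic diagonals sought in \cite{MV25} for the double copy, although we do not address which choices are physically relevant.

\section{A model for homotopy $\cBV$-algebras}\label{sec:algebras}

In this section we recall the strict algebras, the generating maps and the obstruction maps, and we state the theorem that describes $\cBV_\infty$-algebras.

\subsection{Conventions}

We use $\mathbb{Z}$-graded chain complexes over a field $\KK$ of characteristic $0$, with differentials of degree $-1$.
Degrees should be negated to compare with \cite[\S 2]{MV25}.
The differential of the endomorphism operad $\End_A$ of a complex $(A,d_A)$ is written $\partial_A$.

\subsection{Strict algebras}

\begin{definition}
A \emph{$\cBV$-algebra} is a dg commutative algebra $(A,d_A,m)$ with an operator $\triangle$ of degree $1$ and order at most $2$ such that $\triangle^2=0$.
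It is a \emph{$\BV$-algebra} if moreover $\partial_A\triangle=0$.
\end{definition}

Thus a $\cBV$-algebra is a $\BV$-algebra structure on the graded vector space underlying $A$, subject only to $\partial_A m=0$.

\subsection{Generating maps and obstruction maps}\label{ss:maps}

The operad $\BV_\infty = \Omega\,\BV^\ac$ of \cite{GCTV12} is free as a graded operad; we denote its differential by $d'$.
By \cite[Proposition~3 and Corollary~4]{GCTV12}, a morphism of graded operads $f\colon \BV_\infty\to\End_A$, not required to commute with the differentials, amounts to a family of maps
\[
m^t_{p_1,\dots,p_k}\colon A^{\otimes p_1}\otimes\dots\otimes A^{\otimes p_k}\longrightarrow A,
\qquad t\geqslant 0,\quad k\geqslant 1,\quad p_i\geqslant 1,
\]
where $m^0_1\defeq d_A$.
These have degree $2t+p_1+\dots+p_k+k-3$, are graded symmetric in the $k$ blocks, and vanish on signed sums of shuffles within each block.
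Such a family is called a set of \emph{generating maps}.

The generators with $t=0$ and $k=1$ generate the dg suboperad $\Com_\infty$.
The morphism $f$ commutes with the differentials on them exactly when $(m^0_p)_{p\geqslant 1}$ is a $\rC_\infty$-structure.
Let $X$ be the graded $\Sy$-module of the other generators, those with $t+k\geqslant 2$.

\begin{definition}
The \emph{obstruction map} attached to $x\in X$ is
\begin{equation}\label{eq:obstruction}
n(x)\defeq \partial_A f(x)-f(d'x).
\end{equation}
\end{definition}

As $x$ varies one obtains maps $n^t_{p_1,\dots,p_k}$, the first being $n^1_1=[d_A,m^1_1]$.
They are the left-hand sides of the relations of a $\BV_\infty$-algebra, which are expanded in \cite[Theorem~20]{GCTV12} and \cite[\S 2.4]{MV25}.
We will not need the expansion.

\begin{theorem}\label{thm:algebras}
Restriction to generating maps is a bijection from the $\Omega\,\cBV^\ac$-algebra structures on $(A,d_A)$ to the sets of generating maps for which $(m^0_p)_{p\geqslant 1}$ is a $\rC_\infty$-structure.
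Such a structure factors through $\BV_\infty$ if and only if all its obstruction maps vanish.
\end{theorem}

\noindent The proof is given in \S\ref{ss:algebras}.

\section{The operad $\cBV_\infty$}\label{sec:operads}

We now turn to operads.
After fixing a presentation of $\cBV$, we determine its Koszul dual cooperad and prove \eqref{eq:free}.
The last three subsections draw the consequences.

\subsection{Conventions}

Notation and signs follow \cite{LV12}.
Operads are dg and vanish in arity $0$.
They carry Hinich's model structure \cite{Hin97}, whose fibrations are the surjections and whose weak equivalences are the quasi-isomorphisms.
We write $\cT$ for the free operad, $\cT^c$ for the cofree conilpotent cooperad, $\vee$ for the coproduct, and $\cP(E,R)\defeq\cT(E)/(R)$.
Trees have their root at the bottom.
The \emph{length} of a tree is its number of vertices, indicated by a superscript $(\ell)$, and $\q$ is the projection onto length $2$.

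Besides the description of $\BV_\infty$ in \S\ref{ss:maps}, we use the following published results.
\begin{itemize}[label=$\diamond$, leftmargin=*]
\item The operad $\Com_\infty=\Omega\,\Com^\ac$ is cofibrant and $\Com_\infty\to\Com$ is an acyclic fibration \cite{GK94}, \cite[\S 13.1]{LV12}.
\item The linear part of the relations of $\BV$ induces a square-zero coderivation $d_\varphi$ of $\q\BV^\ac$, and $\BV^\ac\defeq(\q\BV^\ac,d_\varphi)$ \cite[Lemma~5]{GCTV12}.
\item The map $\BV_\infty\to\BV$ is an acyclic fibration \cite[Theorem~6]{GCTV12}.
This serves only to mark the right vertical arrow of \eqref{eq:main}.
\end{itemize}

\subsection{Operads for strict algebras}

\subsubsection{The operad $\BV$}

Let $E$ be spanned by symmetric binary generators $\m$ and $\rb$, of degrees $0$ and $1$, and a unary generator $\triangle$ of degree $1$.
Then $\BV=\cP(E,R)$, where the $\Sy$-module $R$ is generated by the following relators \cite[\S 1.1]{GCTV12}.
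\[
\begin{array}{ll}
\textsc{associativity:} & \m\circ_1\m-\m\circ_2\m\\[2pt]
\textsc{bracket:} & \triangle\circ_1\m-\m\circ_1\triangle-\m\circ_2\triangle-\rb\\[2pt]
\textsc{leibniz:} & \rb\circ_1\m-(\m\circ_1\rb)^{(23)}-\m\circ_2\rb\\[2pt]
\textsc{square-zero:} & \triangle\circ_1\triangle\\[2pt]
\textsc{jacobi:} & \rb\circ_1\rb+(\rb\circ_1\rb)^{(123)}+(\rb\circ_1\rb)^{(132)}\\[2pt]
\textsc{derivation:} & \triangle\circ_1\rb+\rb\circ_1\triangle+\rb\circ_2\triangle
\end{array}
\]

\subsubsection{The operad $\cBV$}

Adjoin two generators $\rc$ and $\square$ of degree $0$, which we call \emph{white}, and set
\[
E_\bullet\defeq E\oplus\KK\rc\oplus\KK\square,\qquad
\partial\m=0,\quad \partial\rb=\rc,\quad \partial\triangle=\square,\qquad
R_\bullet\defeq R\oplus\partial R.
\]
A morphism from $\cP(E_\bullet,R_\bullet)$ to an operad $\rO$ is the same as a morphism of graded operads $\BV\to\rO$ sending $\m$ to a cycle.
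Indeed, the images of $\rc$ and $\square$ are forced, and the relations $\partial R$ follow from $R$.
Hence $\cBV=\cP(E_\bullet,R_\bullet)$.
This is the presentation of \cite[\S 3.2]{MV25}, whose five additional relators span $\partial R$.\footnote{We take the signs of the derivation relator, and hence of its differential, from \cite{GCTV12}. They are forced by $\rb=[\triangle,\m]$ and $\triangle^2=0$, and differ from those printed in \cite{MV25}.}

The \emph{weight} of a tree is its number of vertices not labelled by $\m$.
Let $w$ be the operator multiplying a tree by its weight.
Let $h$ be the degree $1$ derivation of $\cT(E_\bullet)$ given by $h\rc=\rb$, $h\square=\triangle$ and $hE=0$.

\begin{lemma}\label{lem:euler}
We have $\partial h+h\partial=w$, and $h$ preserves $R_\bullet$ and $\q R_\bullet$.
The map $\Com\to\cBV$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The two sides of the identity are derivations that agree on generators.
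Each of the six relators $r$ is homogeneous in weight and satisfies $hr=0$, so $h\partial r=w\,r$.
The same holds for $\q r$.
Thus $h$ descends to the weight-graded operad $\cBV$, where $h/w$ contracts the part of positive weight.
The part of weight $0$ is $\Com$.
\end{proof}

\subsection{The cooperad $\cBV^\ac$}\label{ss:cooperad}

Let $\rC\defeq\cC(sE_\bullet,s^2\q R_\bullet)\subset\cT^c(sE_\bullet)$ be the Koszul dual cooperad of the quadratic data $(E_\bullet,\q R_\bullet)$.
It is finite-dimensional in each arity and length, and its graded linear dual is the quadratic operad
\[
\rC^*=\cP\big((sE_\bullet)^*,\,(s^2\q R_\bullet)^\perp\big).
\]
We give the dual generators the same names as the original ones.
The space $\q R_\bullet=\q R\oplus\partial\q R$ is graded by weight and by the number of white vertices, hence so is $\rC$.
Let $\rC_j$ be the part with $j$ white vertices.
Then $\rC_0$ is a subcooperad, and
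\[
\rC_0=\q\BV^\ac=\Com^\ac\oplus\rM,
\]
where $\rM$ is its part of positive weight.
In the notation of \S\ref{ss:maps}, $X=s^{-1}\rM$.

\begin{lemma}\label{lem:white}
$\rC_j=0$ for $j\geqslant 2$.
\end{lemma}

\begin{proof}
Every nonzero element in the positive-weight part of $\q R$ has a term whose root is not $\m$.
In weight $2$ this holds because $\m$ does not occur.
In weight $1$, a basis consists of the quadratic part of the bracket relator and the three permutations of the Leibniz relator.
Each has exactly one such term, and these four trees are distinct.

The terms of $\partial\rho$ with a white root are obtained from the terms of $\rho$ with a root other than $\m$, by applying $\partial$ to the root.
So the projection of $\partial\q R$ onto the span of the trees with a white root is injective.
Moreover, no tree with two white vertices occurs in $\q R_\bullet$.
Dually, two rules hold for two-vertex monomials in $\rC^*$:
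\begin{enumerate}[label=(\roman*)]
\item a monomial with one white vertex is a linear combination of monomials whose only white vertex is the root;
\item a monomial with two white vertices is zero.
\end{enumerate}

Now take any monomial of $\rC^*$ with a white vertex other than the root, and apply (i) or (ii) to the edge below that vertex.
We get a combination of monomials with the same number of white vertices, one of which is a step closer to the root.
By induction, a monomial with $j\geqslant 1$ white vertices is a combination of monomials with $j$ white vertices and a white root.
If $j\geqslant 2$, apply this again to a branch above the root that contains a white vertex.
The resulting monomials have two adjacent white vertices, so they vanish by (ii).
\end{proof}

Acting on one vertex at a time, $\partial$ and $h$ induce coderivations $d_1$ and $H$ of $\cT^c(sE_\bullet)$.
By Lemma~\ref{lem:euler} they preserve $\rC$ and satisfy $d_1H+Hd_1=w$.

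Let $\psi\colon\cT(E_\bullet)^{(2)}\to E_\bullet$ send $\triangle\circ_1\m$ to $\rb$, $\square\circ_1\m$ to $\rc$, and all other trees to $0$.
It commutes with $\partial$, and
\begin{equation}\label{eq:graph}
R_\bullet=\{\rho-\psi\rho \mid \rho\in\q R_\bullet\}.
\end{equation}
Let $d_\psi$ be the coderivation of $\cT^c(sE_\bullet)$ induced by $s^{-1}\psi$.
It restricts to $d_\varphi$ on $\rC_0$.
It anticommutes with $d_1$, because their anticommutator is a coderivation whose projection to the cogenerators is zero.

\begin{proposition}\label{prop:cooperad}
The map $d_1\colon\rM\to\rC_1$ is bijective, so that
\[
\rC=\Com^\ac\oplus\rM\oplus d_1\rM .
\]
The coderivation $d_\psi$ preserves $\rC$ and squares to zero on it.
\end{proposition}

\begin{proof}
Both $d_1$ and $H$ preserve the weight; the first adds a white vertex and the second removes one.
By Lemma~\ref{lem:white}, we thus have $Hd_1=w$ on $\rM$ and $d_1H=w$ on $\rC_1$.
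Both spaces have positive weight, so $H/w$ is inverse to $d_1$.
The last assertion holds on $\rC_0$, and it passes to $d_1\rM$ because $d_\psi d_1=-d_1d_\varphi$ on $\rM$.
\end{proof}

The Koszul dual cooperad $\cBV^\ac\defeq(\rC,d_1+d_\psi)$ of \cite{MV25} is therefore well defined.

\subsection{The change of generators}

The operad $\cBV_\infty\defeq\Omega\,\cBV^\ac$ is $\cT(s^{-1}\overline{\rC})$ with the differential
\[
d=d_1+d',\qquad d'\defeq d_\psi+d_2,
\]
where $d_2$ comes from the cooperad structure.
The derivations $d_1$ and $d'$ square to zero and anticommute.
By Proposition~\ref{prop:cooperad}, the space of generators is
\[
s^{-1}\overline{\Com}{}^\ac\oplus X\oplus d_1X,
\]
with $d_1$ injective on $X$.
The first two summands generate a graded suboperad $\mathrm{B}$, which is stable under $d'$, and $(\mathrm{B},d')=\BV_\infty$.

\begin{theorem}\label{thm:free}
There is an isomorphism of dg operads
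\[
\cBV_\infty\cong\Com_\infty\vee\cT(X\oplus dX),
\]
where $d\colon X\to dX$ is bijective.
Hence a morphism $\cBV_\infty\to\rO$ is the same as a morphism $\Com_\infty\to\rO$ together with an arbitrary map of graded $\Sy$-modules $X\to\rO$.
\end{theorem}

\begin{proof}
For $x\in X$ we have $dx=d_1x+d'x$, with $d'x\in\mathrm{B}$.
Consider the two endomorphisms of the underlying graded operad that fix $\mathrm{B}$ and act on the remaining generators by
\[
d_1x\longmapsto d_1x+d'x
\qquad\text{and}\qquad
d_1x\longmapsto d_1x-d'x .
\]
They are inverse to each other, and the first sends $d_1x$ to $dx$.
So $\cBV_\infty$ is also freely generated by $s^{-1}\overline{\Com}{}^\ac\oplus X\oplus dX$.
The first summand generates the dg suboperad $\Com_\infty$, while $d$ maps $X$ bijectively onto $dX$ and kills $dX$.
\end{proof}

\subsection{Model categorical relationship}\label{ss:model}

The canonical map $g\colon\cBV_\infty\to\cBV$ is the identity on the generators $E_\bullet$ of length $1$ and is zero on longer generators.
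It commutes with the differentials.
Indeed, $d=\partial$ on $E_\bullet$.
On the generator of length $2$ associated to $\rho\in\q R_\bullet$, the map $d'$ gives $\pm(\rho-\psi\rho)\in R_\bullet$.
Every other term in the differential of a generator involves a generator of length at least $2$.

Setting the white generators to zero gives morphisms $\cBV\to\BV$ and $\cBV^\ac\to\BV^\ac$, hence $\cBV_\infty\to\BV_\infty$.
This defines Diagram~\eqref{eq:main}, which commutes since it does so on generators.

\begin{theorem}\label{thm:diagram}
The map $\Com_\infty\to\cBV_\infty$ is an acyclic cofibration, the map $\cBV_\infty\to\BV_\infty$ is a fibration, and $g\colon\cBV_\infty\to\cBV$ is a cofibrant resolution.
\end{theorem}

\begin{proof}
The last two maps are onto, since their images contain all generators.
In characteristic $0$, any map of graded $\Sy$-modules out of $X$ lifts along any surjection.
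So, by Theorem~\ref{thm:free}, the first map has the left lifting property against all fibrations, which means that it is an acyclic cofibration.
In particular $\cBV_\infty$ is cofibrant.
By Lemma~\ref{lem:euler}, the three arrows other than $g$ in the left square of \eqref{eq:main} are now weak equivalences, and therefore so is $g$.
\end{proof}

\subsection{Homotopy algebras}\label{ss:algebras}

\begin{proof}[Proof of Theorem~\ref{thm:algebras}]
The first assertion is Theorem~\ref{thm:free} for $\rO=\End_A$.
A structure morphism $f\colon\cBV_\infty\to\End_A$ satisfies
\[
f(d_1x)=f(dx)-f(d'x)=\partial_Af(x)-f(d'x)=n(x),\qquad x\in X.
\]
The second assertion follows, because $d_1X$ generates the kernel of $\cBV_\infty\to\BV_\infty$.
\end{proof}

\begin{remark}
Applying $f$ to $d(d_1x)=-d_1d'x$ gives $\partial_An(x)=-f(d_1d'x)$.
These are the relations among obstruction maps found in \cite[\S 3.8]{MV25}.
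In the analogy with the Weil algebra, \eqref{eq:obstruction} is the curvature and these relations are the Bianchi identity.
\end{remark}

\subsection{Koszul property}\label{ss:koszul}

It remains to match the definition of Koszulness in \cite[\S 3.4]{MV25}.
An operad $\rO=\cP(E_\bullet,R_\bullet)$ given by dg quadratic-linear data is \emph{Koszul} there if it satisfies the quadratic-linear conditions of \cite{GCTV12},
\[
(ql_1)\quad R_\bullet\cap E_\bullet=0,\qquad
(ql_2)\quad \big(R_\bullet\circ_{(1)}E_\bullet+E_\bullet\circ_{(1)}R_\bullet\big)\cap\cT(E_\bullet)^{(2)}\subset R_\bullet,
\]
and if the morphism
\[
\bar g\colon\Omega\big(H_\bullet(\rO^\ac,d_1),\bar d_\psi\big)\longrightarrow H_\bullet(\rO)
\]
induced by $g$ is a quasi-isomorphism.
The usual role of $(ql_2)$ is to produce the codifferential $d_\psi$.
Here we already have $d_\psi$, and we run that argument backwards.

\begin{theorem}\label{thm:koszul}
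The operad $\cBV$ is Koszul.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:euler} and Proposition~\ref{prop:cooperad}, the map $\bar g$ is the quasi-isomorphism $\Com_\infty\to\Com$.
Condition $(ql_1)$ follows from \eqref{eq:graph}.

An element of $R_\bullet\circ_{(1)}E_\bullet+E_\bullet\circ_{(1)}R_\bullet$ can be written $d'z$, where $z\in\cBV_\infty$ is a sum of composites of a generator of length $2$ and a generator of length $1$.
Its cubic part is $d_2z$, so if it is quadratic then $d_2z=0$.
The length $3$ part of $\big(\Omega\,\cT^c(sE_\bullet),d_2\big)$ is exact: it is the sum, over labelled trees with two internal edges, of the acyclic complexes $\KK\to\KK^2\to\KK$ obtained by cutting none, one or both of these edges.
Hence $z=d_2\xi$ for some $\xi\in s^{-1}\cT^c(sE_\bullet)^{(3)}$.
The length $2$ factors of $d_2\xi$ lie in $s^{-1}\rC^{(2)}$, which is the defining condition for $\xi\in s^{-1}\rC^{(3)}$.
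Therefore
\[
d'z=d'(d'\xi-d_\psi\xi)=-d'd_\psi\xi\in d'\big(s^{-1}\rC^{(2)}\big)=R_\bullet. \qedhere
\]
\end{proof}

\appendix

\section{Koszul dg presentations give cofibrant resolutions}\label{app}

This appendix is not used above.
It proves the general criterion of \cite[\S 3.4]{MV25}, by the same comparison as there but with an induction in place of the spectral sequences.

Let $\rO=\cP(E_\bullet,R_\bullet)$ be given by any dg quadratic-linear data satisfying $(ql_1)$ and $(ql_2)$.
Then \eqref{eq:graph} holds for a unique chain map $\psi\colon\q R_\bullet\to E_\bullet$, which induces a square-zero coderivation $d_\psi$ by \cite[Lemma~37]{GCTV12}.
As in \S\ref{ss:cooperad} and \S\ref{ss:model}, it anticommutes with $d_1$, and there is a surjective morphism $g\colon\Omega\,\rO^\ac\to\rO$.

\begin{theorem}
The operad $\Omega\,\rO^\ac$ is cofibrant.
If $\rO$ is Koszul, then $g$ is an acyclic fibration.
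\end{theorem}

\begin{proof}
Adjoin the generators by increasing length, and within each length adjoin $\ker d_1$ before a complement of it.
The differential of each generator then involves only earlier ones, which proves cofibrancy.

For $k\geqslant 0$, let $K_k$ be spanned by the composites of generators whose lengths $\ell_i$ satisfy $\sum_i(\ell_i-1)=k$, and let $K_{-1}$ be a desuspended copy of $\rO$.
Up to a shift, the cone of $g$ is $K=\bigoplus_{k\geqslant -1}K_k$.
Its differential is $d_1+d'$, where $d_1$ preserves $k$ and $d'$ lowers it by one, with $d'=g$ on $K_0$.
By the K\"unneth formula, $\big(H_\bullet(K,d_1),d'\big)$ is the shifted cone of $\bar g$, so it is acyclic.

Let $z$ be a cycle of $K$ with top component $z_k$.
Then $d_1z_k=0$, and the class of $z_k$ is a $d'$-cycle.
Thus $z_k=d'y+d_1y'$ for some $y\in K_{k+1}\cap\ker d_1$ and $y'\in K_k$.
Subtracting the boundary of $y+y'$ from $z$ lowers $k$.
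After finitely many steps we reach $0$, so $K$ is acyclic.
\end{proof}

\end{document}
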